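\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ol}{O_{\mathrm{loc}}}
\newcommand{\En}{\mathcal{E}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Krieger and Palacios that $k=2$ co-rotational wave maps from $\R^{2+1}$ to $\mathbb{S}^2$ can concentrate any number of concentric bubbles, with alternating signs, in finite time. The outermost scale is $t^{-1}|\log t|^{\beta}$, and each further scale is exponential in the time integral of the previous one. We prescribe the leading Taylor coefficient of the solution on the axis $r=0$ and use $r$ as the evolution variable. In this direction the problem is solved by a contraction in a weighted supremum norm, with no smallness assumption, and one explicit corrector per bubble is enough. The proof uses no spectral theory, no modulation analysis and no previously known blow-up solution. It also enlarges the range $\beta>\frac32$ to $\beta>\frac13$.
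\end{abstract}

\title[Finite time bubble trees from data on the axis]{Finite time bubble trees for two co-rotational wave maps from data on the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is finite time blow-up for wave maps from $\R^{2+1}$ to $\mathbb{S}^2$ with co-rotation index $k=2$. The polar angle of such a map obeys
\begin{equation}\label{eq:WM}
-u_{tt}+u_{rr}+\frac1r u_r=\frac{2\sin(2u)}{r^2},
\end{equation}
and a \emph{bubble} is a rescaled copy of the static solution
\[
Q(r)=2\arctan(r^2).
\]
Krieger and Palacios \cite{KP} showed that arbitrarily many bubbles can collapse together at the point $(t,r)=(0,0)$. We give a self-contained proof of their theorem, in the following somewhat stronger form. Throughout, $\kappa:=4/\sqrt{\pi}$.

\begin{thm}\label{thm:main}
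Let $n\geq1$, $\beta>\frac13$ and $0<\mu\leq\kappa$, and put $\gamma=\min\{1,\frac32\beta\}>\frac12$. For some $t_0>0$, equation \eqref{eq:WM} has a finite energy solution
\[
u(t,r)=\sum_{j=1}^n(-1)^{j+1}Q\big(\lambda_j(t)r\big)+\epsilon(t,r)
\]
on $(0,t_0]\times[0,\infty)$ whose remainder satisfies
\[
\big\|\nabla_{t,r}\epsilon\big\|_{L^2_{r\,dr}(r\leq t)}+\big\|r^{-1}\epsilon\big\|_{L^2_{r\,dr}(r\leq t)}\lesssim|\log t|^{\frac12-\gamma}\longrightarrow0\qquad(t\to0).
\]
The scales are smooth, $\lambda_n(t)=t^{-1}|\log t|^{\beta}$, and
\begin{equation}\label{eq:rates}
\lambda_{j-1}(t)\sim\exp\Big(\mu_j(t)\int_t^{t_0}\lambda_j(s)\,ds\Big),\qquad\lim_{t\to0}\mu_j(t)=\mu,\qquad2\leq j\leq n.
\end{equation}
Moreover, for some $c>0$ and with $\exp^{\circ m}$ denoting the $m$-th iterate of the exponential,
\begin{equation}\label{eq:tower}
\lambda_j(t)\geq\exp^{\circ(n-j)}\big(c|\log t|^{\beta+1}\big),\qquad1\leq j<n.
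\end{equation}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{KP}, as stated, is the case $n\geq2$, $\beta>\frac32$, $\mu=1$. The scales in its proof, however, solve a differential equation with coefficient $16/\pi$ (see \cite[Section 5]{KP}), which leads to $\mu=\kappa$. Theorem \ref{thm:main} covers both values. The case $\mu=\kappa$ is the basic one. Smaller values of $\mu$ are produced by rapidly oscillating radiation in Section \ref{sec:osc}, which is not needed for $\mu=\kappa$.
\end{rem}

\begin{rem}
The solution is continuous in time with values in the energy space. It is $C^1$ in the open light cone, and $u=O(r^2)$, $\nabla_{t,r}u=O(r)$ near the axis, locally uniformly in $t$. We do not claim that it coincides with the solution of \cite{KP}.
\end{rem}

\subsection{Previous results}
For the Cauchy theory of co-rotational wave maps see \cite{ShSt}. Struwe \cite{Struwe} proved that a singularity can form only by concentration of a harmonic map. Solutions which blow up with one bubble were found by Krieger, Schlag and Tataru \cite{KST1}, Rodnianski and Sterbenz \cite{RS}, and Rapha\"el and Rodnianski \cite{RR}. The resolution of a general solution into bubbles and radiation was obtained along a sequence of times in \cite{Cote,JiaKenig}, and for continuous time in \cite{DKMM} ($k=1$) and \cite{JL} (all $k$). For $k\geq2$ the radiation at a finite blow-up time is never smooth \cite{JYZ}.

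Solutions with several bubbles were first constructed in infinite time, by Jendrej \cite{J}. Hwang and Kim \cite{HK} obtained infinite time towers of any length for $k\geq3$, using modulation analysis and a Morawetz functional. In finite time, Jendrej and Krieger \cite{JK} treated two bubbles for $k=2$, and \cite{KP} treated the general case. As far as we know, the proof in \cite{KP} has been the only one. It starts from the one bubble solution of \cite{JK}, which is modelled on \cite{KST3}. Each new bubble then requires an approximate solution of high order, a fine tuning of its scale, bounds for two linearized flows by the distorted Fourier transform, and a Taylor expansion of the new solution at $r=0$.

We keep three ingredients of \cite{JK,KP}: the induction which inserts a new innermost bubble, the first elliptic corrector, and the orthogonality condition behind the equation for the scales. The rest is replaced by an evolution in $r$. Exchanging time and space is a classical device in the control theory of one-dimensional waves \cite{Zuazua,SZ}. Solving a singular equation in a space of functions which vanish to high order on the singular set is the principle of Fuchsian reduction \cite{Kich}. We have not found this approach applied to bubbling. The idea of choosing the scale first and adapting the radiation to it appears in the work of Pillai \cite{Pillai}; the opposite direction is studied in \cite{JLR}. The averaging effect in Section \ref{sec:osc} is that of Kapitza's pendulum \cite[\S30]{LL}. In other settings, quadratic effects of radiation are used to steer a soliton in \cite{CHS}, and plane waves are superposed to adjust Taylor coefficients at the origin in \cite{Colbrook}.

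\subsection{Notation}
Functions of $t$ are defined on an interval $(0,T]$, where $T<e^{-4}$ may be decreased finitely many times. The constants in $\lesssim$ and $\sim$ do not depend on $(t,r)$, and $o(\cdot)$ refers to $t\to0$. The parameters $\beta,\gamma,\mu$ are fixed as in Theorem \ref{thm:main}. We set
\[
f(u)=2\sin(2u),\qquad\Box=-\partial_t^2+\partial_r^2+\frac1r\partial_r,\qquad E(v)=r^2\Box v-f(v),
\]
so that \eqref{eq:WM} reads $E(u)=0$. Second derivatives of $C^1$ functions are taken in the sense of distributions. Until the last step we work in
\[
\Gamma=\{(t,r):0<r<t,\ t+r<T\}.
\]
A \emph{triangle} is a set
\[
\Delta(t,r)=\{(s,\rho):\rho>0,\ |s-t|\leq r-\rho\}\subset\Gamma,\qquad(t,r)\in\Gamma.
\]
We write $F=\Ol(\phi)$ if $F/\phi$ is bounded on each triangle. Finally,
\[
\|e(t)\|_{\En}^2=\int_0^t\Big(|\nabla_{t,r}e|^2+\frac{e^2}{r^2}\Big)r\,dr,
\]
and $u\simeq v$ means that $\|(u-v)(t)\|_{\En}\lesssim|\log t|^{\frac12-\gamma}$ for all small $t$.

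\section{Starting point: solutions with prescribed data on the axis}

We say that $v\in C^1(\Gamma)$ has \emph{axis data} $a=a(t)$ if
\[
v=a(t)r^2+\Ol(r^{5/2}).
\]
In this section we show that every smooth $a$ is the axis data of exactly one solution, and that any reasonably good approximate solution with the same data is close to it. We use the two weights $r^4$ and
\[
\omega(t,r)=\Big(\frac{r}{t+\sqrt{t^2-r^2}}\Big)^{5/2}\sim\Big(\frac rt\Big)^{5/2}.
\]

\begin{lem}\label{lem:J}
Let $F\in C(\Gamma)$ with $F=\Ol(r^{5/2})$. Then
\[
JF(t,r):=\frac1{2\sqrt r}\iint_{\Delta(t,r)}\rho^{-3/2}F(s,\rho)\,ds\,d\rho
\]
is the only $e\in C^1(\Gamma)$ with $e=\Ol(r^{5/2})$ and $r^2\Box e-\frac14e=F$. It satisfies
\begin{equation}\label{eq:dJ}
(\partial_r\pm\partial_t)\big(\sqrt r\,JF\big)(t,r)=\int_0^r\rho^{-3/2}F\big(t\pm(r-\rho),\rho\big)\,d\rho.
\end{equation}
For $\phi=\omega$ and for $\phi=r^4$ we have $J\phi\leq\frac16\phi$.
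\end{lem}

\begin{proof}
In view of the identity
\begin{equation}\label{eq:conj}
r^2\Box e-\tfrac14e=r^{3/2}(\partial_r^2-\partial_t^2)(\sqrt r\,e),
\end{equation}
the definition of $J$ is d'Alembert's formula with $r$ in the role of time. The source $r^{-3/2}F=\Ol(r)$ is continuous up to $r=0$. Hence $JF$ is a $C^1$ solution, it is $\Ol(r^{5/2})$, and \eqref{eq:dJ} holds. If $e$ is the difference of two such solutions, then
\[
\sqrt r\,e=w_+(t+r)+w_-(t-r)=\Ol(r^3)
\]
with $w_\pm\in C^1$. Letting $r\to0$ gives $w_-=-w_+$ and then $w_+'=0$, so $e=0$.

On functions of $z=r/t$ the operator $r^2\Box$ acts as $D^2$, where $D=z\sqrt{1-z^2}\,\partial_z$. The function $z/(1+\sqrt{1-z^2})$ is fixed by $D$, so $r^2\Box\omega=\frac{25}4\omega$. Also $r^2\Box r^4=16r^4$. By uniqueness, $J\omega=\frac16\omega$ and $Jr^4=\frac4{63}r^4$.
\end{proof}

\begin{prop}\label{prop:axis}
For each smooth $a$ there is exactly one solution $u_a\in C^1(\Gamma)$ of \eqref{eq:WM} with axis data $a$. Let $\phi=\omega$ or $\phi=r^4$. If $v$ has axis data $a$, and $E(v)$ is continuous and $\Ol(\phi)$, then on every triangle $\Delta$
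\begin{equation}\label{eq:stab}
\sup_\Delta\frac{|u_a-v|}{\phi}\leq\sup_\Delta\frac{|E(v)|}{\phi}.
\end{equation}
\end{prop}

\begin{proof}
Let $v$ be as in the statement. By Lemma \ref{lem:J}, $v+e$ is a solution with axis data $a$ if and only if $e$ is continuous, $e=\Ol(\omega)$, and
\begin{equation}\label{eq:fix}
e=JF(e),\qquad F(e):=f(v+e)-f(v)-\tfrac14e-E(v).
\end{equation}
Let $X_\phi(\Delta)$ be the Banach space of continuous functions on $\Delta$ with finite norm $\|e\|=\sup_\Delta|e|/\phi$. The kernel of $J$ is positive, so $J$ has norm at most $\frac16$ on this space. Since $|f'|\leq4$, we have $|F(e_1)-F(e_2)|\leq\frac{17}4|e_1-e_2|$. Thus $e\mapsto JF(e)$ is a contraction of the whole of $X_\phi(\Delta)$, with constant $\frac{17}{24}$. Its fixed point obeys
\[
\|e\|\leq\tfrac{17}{24}\|e\|+\tfrac16\|E(v)\|,\qquad\text{hence}\qquad\|e\|\leq\|E(v)\|.
\]
By uniqueness in $X_\omega(\Delta)\supset X_{r^4}(\Delta)$, the fixed points for different triangles and weights agree. They define the unique solution of \eqref{eq:fix} on $\Gamma$.

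This applies to $v=ar^2$, because $|x-\sin x|\leq x^2$ gives
\begin{equation}\label{eq:Ear}
|E(ar^2)|=\big|{-a''r^4}+4ar^2-2\sin(2ar^2)\big|\leq\big(|a''|+8a^2\big)r^4.
\end{equation}
So $u_a$ exists and is unique. For general $v$ it follows that $v+e=u_a$, which proves \eqref{eq:stab}.
\end{proof}

The weight $r^4$ gives a Taylor expansion. Call a positive $C^1$ function $K(t)$ \emph{slowly varying} if $K\to\infty$ as $t\to0$ and $|(1/K)'|\leq\frac12$. In that case $tK(t)\geq2$, and $K(s)\sim K(t)$ whenever $|s-t|\leq1/K(t)$.

\begin{lem}\label{lem:taylor}
If $K$ is slowly varying, $|a|\lesssim K^2$ and $|a''|\lesssim K^4$, then on $\Gamma$
\[
|\sin u_a|\lesssim(Kr)^2,\qquad|\sin(2u_a)-2ar^2|\lesssim(Kr)^4.
\]
\end{lem}

\begin{proof}
Both bounds are trivial if $Kr\geq1$. If $Kr\leq1$, then $K(s)\sim K(t)$ on $\Delta(t,r)$. In this case \eqref{eq:stab} and \eqref{eq:Ear} yield $|u_a-ar^2|\lesssim(Kr)^4$, and the bounds follow.
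\end{proof}

The weight $\omega$ controls the energy up to the light cone.

\begin{lem}\label{lem:compare}
Suppose that $v$ has axis data $a$, that $E(v)$ is continuous, and that on $\Gamma$
\begin{equation}\label{eq:small}
|E(v)|\lesssim|\log t|^{-\gamma}\,(r/t)^{5/2}.
\end{equation}
Then $u_a\simeq v$.
\end{lem}

\begin{proof}
Let $e=u_a-v$. On $\Delta(t,r)$ we have $s<2t$, hence $|\log s|^{-\gamma}\lesssim|\log t|^{-\gamma}$. By \eqref{eq:stab}, and with $F(e)$ as in \eqref{eq:fix},
\[
|e|+|F(e)|\lesssim|\log t|^{-\gamma}(r/t)^{5/2}.
\]
Insert this in \eqref{eq:dJ} and use $\rho<s$, where $s=t\pm(r-\rho)$. Since $s^{-1/4}|\log s|^{-\gamma}$ is decreasing on $(0,T]$, we obtain
\[
|\nabla_{t,r}(\sqrt r\,e)|\lesssim\int_{t-r}^{t+r}s^{-3/2}|\log s|^{-\gamma}\,ds\lesssim(t-r)^{-1/2}|\log(t-r)|^{-\gamma}.
\]
As $2\gamma>1$, it follows that
\[
\|e(t)\|_{\En}^2\lesssim\int_0^t\Big(|\nabla_{t,r}(\sqrt r\,e)|^2+\frac{e^2}r\Big)dr\lesssim\int_0^t\frac{ds}{s|\log s|^{2\gamma}}+|\log t|^{-2\gamma}\lesssim|\log t|^{1-2\gamma}.\qedhere
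\]
\end{proof}

\section{Outline of the induction}

Since $Q(\lambda r)=2\lambda^2r^2+O(r^6)$, the natural candidate for the $n$ bubble solution is $u_{2\lambda_1^2}$. It exists by Proposition \ref{prop:axis}, whatever $\lambda_1$ may be, and we only have to determine its shape. In Section \ref{sec:bubble} we prove, for a large class of length scales $\ell(t)$, the relation
\begin{equation}\label{eq:key}
\boxed{\,u_{2/\ell^2}\simeq Q(r/\ell)-u_a,\qquad a=\frac\pi8\cdot\frac{\ell''}{\ell}.\,}
\end{equation}
For $\ell=1/\lambda_n$ the function $a$ is so small that $u_a\simeq0$, and we obtain one bubble. If instead $\ell=1/\lambda_{j-1}$ solves $\ell''=\kappa^2\lambda_j^2\ell$, then $a=2\lambda_j^2$ and \eqref{eq:key} becomes the recursion
\[
u_{2\lambda_{j-1}^2}\simeq Q(\lambda_{j-1}r)-u_{2\lambda_j^2},
\]
which generates the alternating tower. The scales are constructed in Sections \ref{sec:scale} and \ref{sec:osc}. In Section \ref{sec:end} we carry out the induction and extend the solution beyond the light cone.

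The reason why a crude approximation proves \eqref{eq:key} is the following. Suppose that $\ell$ changes on the time scale $1/K$. One corrector reduces the error at $r\sim\ell$ to $(K\ell)^4$. By \eqref{eq:stab}, this error is amplified by a factor of at most $(t/\ell)^{5/2}$ on its way to the light cone, however many bubbles it crosses. Since $4>\frac52$, a positive power of $\ell$ is left over. The only property of the linearized equation which enters is the bound $|f'|\leq4$.

\section{The approximate solution: insertion of an innermost bubble}\label{sec:bubble}

\begin{prop}\label{prop:bubble}
Let $\ell$ be smooth and positive, let $K$ be slowly varying, and assume that
\begin{equation}\label{eq:hyp}
|\ell^{(m)}|\lesssim K^m\ell\quad(1\leq m\leq4),\qquad K^4\ell^{3/2}t^{5/2}\lesssim|\log t|^{-\gamma}.
\end{equation}
Then \eqref{eq:key} holds.
\end{prop}

\begin{proof}
Write $R=r/\ell$, $Q=Q(R)$, $U=u_a$ and $\delta=K\ell$, so that $Kr=\delta R$. By \eqref{eq:hyp} we have $|a|\lesssim K^2$ and $|a''|\lesssim K^4$. Lemma \ref{lem:taylor} therefore gives
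\begin{equation}\label{eq:U}
|\sin U|\lesssim\delta^2R^2,\qquad|\sin(2U)-2ar^2|\lesssim\delta^4R^4.
\end{equation}

\smallskip
\noindent{\bf Step 1}: {\it The corrector.} Let
\[
\Phi=R\partial_RQ=2\sin Q=\frac{4R^2}{1+R^4},\qquad\mathcal L=(R\partial_R)^2-f'(Q).
\]
Differentiating $(R\partial_R)^2Q=f(Q)$ shows that $\mathcal L\Phi=0$. Hence, for any function $g(R)$,
\begin{equation}\label{eq:Lg}
\mathcal L(g\Phi)=\Phi^{-1}R\partial_R\big(\Phi^2R\partial_Rg\big).
\end{equation}
Define
\begin{gather*}
I(R)=\int_0^R\Big(\frac\pi4\Phi(s)^3-\Phi(s)^2\Big)s\,ds,\\
A(R)=\frac{R^2}4\Phi(R),\qquad B(R)=\Phi(R)\Big(\frac\pi{32}+\int_0^R\frac{I(s)}{\Phi(s)^2}\,\frac{ds}s\Big).
\end{gather*}
By \eqref{eq:Lg},
\begin{equation}\label{eq:LAB}
\mathcal LA=R^2(\Phi+R\Phi'),\qquad\mathcal LB=R^2\Big(\frac\pi4\Phi^2-\Phi\Big).
\end{equation}
The substitution $x=s^2$ gives
\[
\int_0^\infty\Phi^2s\,ds=\int_0^\infty\frac{8x^2\,dx}{(1+x^2)^2}=2\pi,\qquad\int_0^\infty\Phi^3s\,ds=\int_0^\infty\frac{32x^3\,dx}{(1+x^2)^3}=8.
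\]
Thus $I(\infty)=0$; this cancellation is what fixes the constant $\frac\pi8$ in \eqref{eq:key}. It follows that $I=O(R^6)$ at zero and $I=O(R^{-2})$ at infinity, so that $|I|/\Phi^2\lesssim R^2$ for all $R$. These bounds persist under $R\partial_R$. Consequently
\begin{equation}\label{eq:AB}
|(R\partial_R)^mA|+|(R\partial_R)^mB|\lesssim\min\{1,R^2\},\qquad0\leq m\leq2.
\end{equation}
Near $R=0$ we have $A=O(R^4)$ and $B=\frac\pi8R^2+O(R^4)$. Now set
\[
h=(\ell')^2A(R)+\ell\ell''B(R),\qquad v=Q-U+h.
\]
Both $h$ and $U$ have axis data $a$, so $v$ has axis data $2/\ell^2$. On functions of $R$, the derivative $\partial_t$ acts as $-(\ell'/\ell)R\partial_R$. Hence \eqref{eq:hyp} and \eqref{eq:AB} imply
\begin{equation}\label{eq:h}
|h|+r|h_r|+K^{-1}|h_t|+K^{-2}|h_{tt}|\lesssim\delta^2\min\{1,R^2\}.
\end{equation}
In the same way $r^2\partial_t^2Q=(\ell')^2R^2(\Phi+R\Phi')-\ell\ell''R^2\Phi$, so \eqref{eq:LAB} gives
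\begin{equation}\label{eq:Lh}
\mathcal Lh=r^2\partial_t^2Q+2ar^2\Phi^2.
\end{equation}

\smallskip
\noindent{\bf Step 2}: {\it The error.} We have
\[
r^2\Box Q=f(Q)-r^2\partial_t^2Q,\qquad r^2\Box U=f(U),\qquad r^2\Box h=\mathcal Lh+f'(Q)h-r^2h_{tt},
\]
and
\[
f(Q)-f(U)-f(Q-U)=4\sin(2Q)\sin^2U-\Phi^2\sin(2U).
\]
Together with \eqref{eq:Lh}, these identities yield
\begin{align*}
E(v)={}&-r^2h_{tt}+\Phi^2\big(2ar^2-\sin(2U)\big)+4\sin(2Q)\sin^2U\\
&-\big[f(Q-U+h)-f(Q-U)-f'(Q)h\big].
\end{align*}
In particular $E(v)$ is continuous. The bracket is $O(h^2+|h||\sin U|)$, since $f''$ is bounded and $f'(Q-U)-f'(Q)=8\sin(2Q-U)\sin U$. Also $|\sin(2Q)|\leq\Phi\leq2$. By \eqref{eq:U} and \eqref{eq:h},
\begin{align*}
|E(v)|&\lesssim\delta^4\big(R^2\min\{1,R^2\}+R^4\Phi+\min\{1,R^4\}\big)\\
&\lesssim\delta^4\min\{R^2,R^4\}\leq\delta^4R^{5/2}=K^4\ell^{3/2}r^{5/2}.
\end{align*}

\smallskip
\noindent{\bf Step 3}: {\it Conclusion.} By the last condition in \eqref{eq:hyp}, $v$ satisfies \eqref{eq:small}. Lemma \ref{lem:compare} gives $u_{2/\ell^2}\simeq v$. Finally $h\simeq0$, because \eqref{eq:h}, $\min\{1,R^4\}\leq R$ and $tK\geq2$ imply
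\[
\|h(t)\|_{\En}^2\lesssim\delta^4\int_0^t(K^2+r^{-2})\frac r\ell\,r\,dr\lesssim K^6\ell^3t^3\leq\big(K^4\ell^{3/2}t^{5/2}\big)^2\lesssim|\log t|^{-2\gamma}.\qedhere
\]
\end{proof}

The first application is the outermost bubble.

\begin{prop}\label{prop:one}
If $\lambda=t^{-1}|\log t|^\beta$, then $u_{2\lambda^2}\simeq Q(\lambda r)$.
\end{prop}

\begin{proof}
Take $\ell=t|\log t|^{-\beta}$ and $K=2/t$. Then $K^4\ell^{3/2}t^{5/2}=16|\log t|^{-3\beta/2}$, and \eqref{eq:hyp} holds. So $u_{2\lambda^2}\simeq Q(\lambda r)-u_a$, where
\[
a=\frac{\pi}{8t^2}\Big(\frac{\beta}{|\log t|}+\frac{\beta(\beta+1)}{|\log t|^2}\Big).
\]
By \eqref{eq:Ear}, $|E(ar^2)|\lesssim|\log t|^{-1}(r/t)^4$, and Lemma \ref{lem:compare} gives $u_a\simeq ar^2$. Since $\|ar^2\|_{\En}\lesssim|\log t|^{-1}$, we conclude that $u_a\simeq0$.
\end{proof}

\section{The choice of the inner scale, part I: the case $\mu=\kappa$}\label{sec:scale}

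Call a smooth positive function $\lambda(t)$ \emph{admissible} if it is comparable to a decreasing function, tends to $\infty$ as $t\to0$, and satisfies
\[
\lambda'=o(\lambda^2),\qquad|\lambda^{(m)}|\lesssim_m\lambda^{m+1}\quad(m\geq1).
\]
For example, $t^{-1}|\log t|^\beta$ is admissible. For admissible $\lambda$, both $1/\lambda$ and $(1/\lambda)'$ tend to zero. Hence $t\lambda\to\infty$ and $\int_t^T\lambda\to\infty$. After decreasing $T$, we have $\lambda\geq1$, and $\lambda$ and $\lambda^8$ are slowly varying.

\begin{prop}\label{prop:scale}
Let $\lambda$ be admissible. There are smooth positive functions $\ell$ and $q$ such that
\begin{enumerate}
\item[(i)] $|\ell^{(m)}|\lesssim_m\lambda^{8m}\ell$ for all $m\geq1$;
\item[(ii)] $\ell(t)\sim\exp\big({-\int_t^Tq(s)\,ds}\big)$, and $q/\lambda\to\mu$ as $t\to0$;
\item[(iii)] $u_a\simeq u_{2\lambda^2}$ for $a=\frac\pi8\ell''/\ell$.
\end{enumerate}
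\end{prop}

\begin{proof}[Proof for $\mu=\kappa$]
We solve the Riccati equation
\begin{equation}\label{eq:riccati}
q'+q^2=\kappa^2\lambda^2.
\end{equation}
In terms of $y=q/\lambda$ it reads $y'=\lambda(\kappa^2-y^2-\lambda'\lambda^{-2}y)$. For each $\theta\in(0,1]$ there is $T_\theta>0$ such that, on $(0,T_\theta]$, the right side is positive at $y=\kappa-\theta$ and negative at $y=\kappa+\theta$. We may assume $T_\theta\leq T_1=T$. For large $i$, the solution $y_i$ with $y_i(1/i)=\kappa$ therefore exists on $[1/i,T]$, and $|y_i-\kappa|\leq\theta$ on $[1/i,T_\theta]$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a solution $y$ on $(0,T]$, and $y\to\kappa$ as $t\to0$.

Put $q=\lambda y$ and $\ell=\exp(-\int_t^Tq)$, so that (ii) holds. Differentiating \eqref{eq:riccati} repeatedly gives $|q^{(m)}|\lesssim_m\lambda^{m+1}$. Since $\ell'=q\ell$, we get $|\ell^{(m)}|\lesssim_m\lambda^m\ell$, which implies (i). Finally $\ell''/\ell=q'+q^2=\frac{16}\pi\lambda^2$, so $a=2\lambda^2$ and (iii) is an equality.
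\end{proof}

\section{The choice of the inner scale, part II: the case $\mu<\kappa$}\label{sec:osc}

We now let $\ell'/\ell$ oscillate rapidly, with mean $\mu\lambda$ and mean square close to $\kappa^2\lambda^2$. The equation $\ell''/\ell=\kappa^2\lambda^2$ then holds up to the second derivative of a very small function. The next lemma shows that such a change of the axis data is harmless.

\begin{lem}\label{lem:osc}
Let $\lambda$ be admissible, and let $G(t)$ be smooth with $|G|\lesssim\lambda^{-5}$ and $|G'|\lesssim\lambda$. Then $u_a\simeq u_{2\lambda^2}$ for $a=2\lambda^2+\frac\pi8G''$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:G}
|G(s)|\lesssim\lambda(t)^{-5}+|s-t|^5,\qquad|G(s)-G(t)|\lesssim|s-t|^{5/6}.
\end{equation}
The first bound holds because $1/\lambda$ is Lipschitz, and it implies the second when $\lambda(t)|s-t|\geq1$. Otherwise $\lambda\sim\lambda(t)$ between $s$ and $t$, so that
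\[
|G(s)-G(t)|\lesssim\min\{\lambda(t)|s-t|,\lambda(t)^{-5}\}\leq|s-t|^{5/6}.
\]

Consider the superposition of plane waves
\[
W(t,r)=\int_0^\pi G(t+r\cos\theta)\cos(2\theta)\,d\theta.
\]
The function $G(t+r\cos\theta)$ is annihilated by $r^2\Box+\partial_\theta^2$, so two integrations by parts give $r^2\Box W=4W$. Taylor's formula shows that $W=\frac\pi8G''r^2+\Ol(r^3)$. As $\cos(2\theta)$ has mean zero, \eqref{eq:G} implies
\[
|W|\lesssim\min\{r^{5/6},\lambda^{-5}+r^5\}.
\]
Let $U=u_{2\lambda^2}$. Then $U+W$ has axis data $a$, and
\[
E(U+W)=f(U)+4W-f(U+W)=8\int_0^W\sin^2(U+\sigma)\,d\sigma.
\]
Using Lemma \ref{lem:taylor} with $K=\lambda$, we find
\[
|E(U+W)|\lesssim|W|\sin^2U+|W|^3\lesssim(\lambda^{-5}+r^5)\min\{1,(\lambda r)^4\}+r^{5/2}\lesssim r^{5/2}.
\]
Hence $u_a\simeq U+W$ by Lemma \ref{lem:compare}.

It remains to show that $W\simeq0$. Each of $W_t$ and $W_r$ has the form
\[
\int_{-1}^1G'(t+ry)\frac{P(y)}{\sqrt{1-y^2}}\,dy
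\]
with a polynomial $P$. On $[0,1]$ we integrate by parts, taking $r^{-1}\big(G(t+ry)-G(t+r)\big)$ as the primitive of the first factor. By \eqref{eq:G} this primitive is $O\big(r^{-1/6}(1-y)^{5/6}\big)$. The boundary term at $y=1$ vanishes, and the remaining terms are bounded by a multiple of
\[
r^{-1/6}\Big(1+\int_0^1(1-y)^{\frac56-\frac32}\,dy\Big)\lesssim r^{-1/6}.
\]
The interval $[-1,0]$ is treated in the same way, with $G(t-r)$ in place of $G(t+r)$. Thus $|\nabla_{t,r}W|+|W|/r\lesssim r^{-1/6}$, and $\|W(t)\|_{\En}\lesssim t^{5/6}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale} for $\mu<\kappa$]
Let $\Theta$ be a primitive of $\lambda^8$, and set
\[
b=\sqrt{2(\kappa^2-\mu^2)\lambda^2-2\mu\lambda'},\qquad p=\mu\lambda+b\cos\Theta,\qquad\ell=\exp\Big({-\int_t^Tp(s)\,ds}\Big).
\]
For small $T$ we have $b\sim\lambda$ and $|b^{(m)}|\lesssim_m\lambda^{m+1}$. Hence $|p^{(m)}|\lesssim_m\lambda^{8m+1}$, which gives (i).

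If $|g|\lesssim\lambda^2$ and $|g'|\lesssim\lambda^3$, then one integration by parts shows that for $\nu=1,2$
\begin{equation}\label{eq:ibp}
\Big|\int_0^tg\cos(\nu\Theta)\,ds\Big|\leq|g\lambda^{-8}|(t)+\int_0^t\big|(g\lambda^{-8})'\big|\,ds\lesssim\lambda(t)^{-5}.
\end{equation}
Here the integral on the left is improper at $0$, and we used that $\lambda$ is comparable to a decreasing function. Taking $g=b$ gives (ii) with $q=\mu\lambda$. Next define $G$ by $G(0+)=0$ and
\[
G'=b\cos\Theta+\int_0^t\Big(2\mu\lambda b\cos\Theta+\frac{b^2}2\cos(2\Theta)\Big)ds.
\]
By \eqref{eq:ibp}, $G$ is well defined, $|G'|\lesssim\lambda$ and $|G|\lesssim\lambda^{-5}$. By the choice of $b$,
\[
\frac{\ell''}\ell=p'+p^2=\mu\lambda'+\mu^2\lambda^2+\frac{b^2}2+G''=\kappa^2\lambda^2+G''.
\]
So $a=2\lambda^2+\frac\pi8G''$, and (iii) follows from Lemma \ref{lem:osc}.
\end{proof}

\section{Construction of the $n$ bubble solution}\label{sec:end}

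\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1}: {\it The solution inside the light cone.} Start from the admissible scale $\lambda_n=t^{-1}|\log t|^\beta$. Given an admissible $\lambda_j$ with $j\geq2$, let $\ell$ and $q_j$ be the functions provided by Proposition \ref{prop:scale}, and put $\lambda_{j-1}=1/\ell$. Since $(\log\lambda_j)'=o(\lambda_j)$ and $\int_t^T\lambda_j\to\infty$, we have $\log\lambda_j=o(\int_t^T\lambda_j)$. On the other hand, (ii) gives
\begin{equation}\label{eq:log}
\log\lambda_{j-1}=(\mu+o(1))\int_t^T\lambda_j(s)\,ds.
\end{equation}
Therefore
\begin{equation}\label{eq:sep}
\lambda_j^N=o(\lambda_{j-1})\qquad\text{for every }N.
\end{equation}
By (i) and \eqref{eq:sep}, $|\lambda_{j-1}^{(m)}|\lesssim_m\lambda_j^{8m}\lambda_{j-1}=o(\lambda_{j-1}^{m+1})$ for $m\geq1$. By (ii), $\lambda_{j-1}$ is comparable to a decreasing function. So $\lambda_{j-1}$ is admissible, and the construction continues down to $\lambda_1$.

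Properties (i) and \eqref{eq:sep} also show that \eqref{eq:hyp} holds with $K=\lambda_j^8$. Proposition \ref{prop:bubble} and (iii) now give
\[
u_{2\lambda_{j-1}^2}\simeq Q(\lambda_{j-1}r)-u_{2\lambda_j^2},\qquad2\leq j\leq n.
\]
Combining these relations with Proposition \ref{prop:one}, we obtain
\begin{equation}\label{eq:final}
u:=u_{2\lambda_1^2}\simeq\sum_{j=1}^n(-1)^{j+1}Q(\lambda_jr).
\end{equation}
This is the asserted bound on $\epsilon$.

\smallskip
\noindent{\bf Step 2}: {\it Growth of the scales.} Let $n\geq2$. By \eqref{eq:log}, there is $c>0$ such that $\sqrt{\lambda_{n-1}}\geq\exp(c|\log t|^{\beta+1})$ for small $t$. For $2\leq j<n$ we have
\[
\big|\big(\sqrt{\lambda_j}\big)'\big|\lesssim\lambda_{j+1}^8\sqrt{\lambda_j}=o(\lambda_j),\qquad\text{hence}\qquad\sqrt{\lambda_j}=o\Big(\int_t^T\lambda_j(s)\,ds\Big).
\]
By \eqref{eq:log} again, $\sqrt{\lambda_{j-1}}\geq\exp\sqrt{\lambda_j}$ for small $t$. Iterating gives \eqref{eq:tower} for small $t$. Fix $t_0<T/2$ so small that \eqref{eq:tower} and the bound on $\epsilon$ hold on $(0,t_0]$. By (ii), the relations \eqref{eq:rates} hold with
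\[
\mu_j(t)=\int_t^{t_0}q_j(s)\,ds\Big/\int_t^{t_0}\lambda_j(s)\,ds.
\]

\smallskip
\noindent{\bf Step 3}: {\it Extension to $r\geq t$.} This step takes place away from the axis. Let $d\in\{0,1\}$ be the parity of $n$. By \eqref{eq:conj}, for $r>0$ equation \eqref{eq:WM} is equivalent to the following equation for $w=\sqrt r\,(u-d\pi)$:
\[
(\partial_r^2-\partial_t^2)w=\mathcal N(r,w):=r^{-3/2}f(r^{-1/2}w)-\frac{w}{4r^2}.
\]
Note that $\mathcal N(r,0)=0$ and $|\partial_w\mathcal N|\leq\frac{17}4r^{-2}$. Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac13,\infty)$. On $\{0<t\leq t_0,\ -\infty<r<t\}$, the function $z_0=\chi(r/t)w$, extended by zero, solves
\begin{equation}\label{eq:ext}
(\partial_r^2-\partial_t^2)z=\mathbf 1_{\{r>t/2\}}\,\mathcal N(r,z)+H,\qquad H:=\mathbf 1_{\{r\leq t/2\}}(\partial_r^2-\partial_t^2)z_0.
\end{equation}
The source $H$ is supported in $\{t/4\leq r\leq t/2\}$. It is locally bounded, because $w\in C^1$ and the commutator of $\partial_r^2-\partial_t^2$ with $\chi(r/t)$ is of first order.

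By \eqref{eq:final}, the data $(z_0,\partial_tz_0)(t_0)$ belong to $(H^1\times L^2)(-\infty,t_0)$. Extend them to an element of $(H^1\times L^2)(\R)$. The right side of \eqref{eq:ext} is globally Lipschitz in $z\in L^2(\R)$, uniformly for $t$ in compact subsets of $(0,t_0]$. Picard iteration backward from $t_0$ thus gives a solution with $(z,z_t)\in C\big((0,t_0];H^1\times L^2\big)$. The domain of dependence of a point $(t,r)$ with $r<t$ is
\[
\{(s,\rho):t\leq s\leq t_0,\ |\rho-r|\leq s-t\},
\]
a compact subset of $\{\rho<s\}$. By d'Alembert's formula and Gronwall's inequality, $z=z_0$ for $r<t$.

Setting $u=d\pi+r^{-1/2}z$ for $r>t/2$ therefore extends $u$ to a solution on $(0,t_0]\times[0,\infty)$. Near the axis, \eqref{eq:dJ} and \eqref{eq:fix} give $u=O(r^2)$ and $\nabla_{t,r}u=O(r)$, locally uniformly in $t$. Together with the regularity of $z$, this shows that $(u,u_t)$ is continuous in time with values in the energy space. The flux $ru_tu_r$ vanishes at the axis, so the energy is finite and constant on $(0,t_0]$.
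\end{proof}

\end{document}
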